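\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\Sp}{\mathcal{S}}

\title{Graphs with the three distance eigenvalues\\ of a Hamming graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the Hamming graph $H(d,q)$ is not determined by its
distance spectrum if $q\geq 4$ is even and $d>q$. Infinitely many Hamming
graphs even share their distance spectrum with a graph that is not
transmission regular. This settles three problems of Koolen, Hayat, and Iqbal.
We also construct cospectral mates for infinitely many Johnson graphs, and
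graphs with three distance eigenvalues and arbitrarily many transmissions.
\end{abstract}

\section{Introduction}

The eigenvalues of the distance matrix of a graph have been studied since the
work of Graham and Pollak \cite{GP} on addressing problems. Surveys were
written by Aouchiche and Hansen \cite{AH} and by Hogben and Reinhart \cite{HR}.
A graph of large diameter can have very few distance eigenvalues. The Hamming
graphs \cite{I}, the Johnson graphs \cite{AP}, and the halved cubes \cite{A+}
have at most three, and if there are three, then the middle one is zero.

For the adjacency matrix, having three eigenvalues means that a quadratic
polynomial in the matrix has rank one; see Van Dam \cite{vD}. Van Dam and
Omidi \cite{vDO} applied this to the normalized Laplacian. They read the
resulting equation as a condition on weighted numbers of common neighbors, and
used designs to construct nonregular solutions. Their approach is the starting
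point of this paper.

Koolen, Hayat, and Iqbal \cite{KHI} proved that the hypercubes are determined
by their distance spectra, and posed the following problems.
\begin{itemize}
\item Are the Hamming graphs $H(d,q)$ with $q\neq4$ determined by their
distance spectra? (Problem 6.6; for $q=4$ there are the Doob graphs.)
\item Can a graph that is not distance-regular have the distance spectrum of a
distance-regular graph? (Problem 6.5.)
\item Can a graph that is not transmission regular have the distance spectrum
of a transmission regular graph? (Problem 6.3.)
\end{itemize}
As far as we know, all three have remained open. For the adjacency matrix, many
examples as in the second problem are known \cite{DHKS}. The analogue of the
third problem for the distance Laplacian was solved by Wagner \cite{W}.
Recently, O \cite{O} found two graphs, on $36$ and $55$ vertices, that have
three distance eigenvalues, the middle one being zero, and that are not
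transmission regular. He asked whether there are any others.

Here we answer these four questions. For even $q\geq4$ and $d>q$, we construct
a nonregular graph with the distance spectrum of $H(d,q)$ (Theorem
\ref{hamming}). For infinitely many $(d,q)$, we construct such a graph that is
not transmission regular (Theorem \ref{cone}). We then treat a family of
Johnson graphs (Theorem \ref{johnson}), and show that a graph with three
distance eigenvalues can have any number of distinct transmissions, even if it
is cospectral with a transmission regular graph (Theorem \ref{many}).

\section{Basics}

All graphs are finite and simple. Let $\G$ be a connected graph on $n\geq 2$
vertices, and let $\partial(u,v)$ be the distance between $u$ and $v$. By the
{\sl spectrum} of $\G$ we always mean that of the {\sl distance matrix}
$D=[\partial(u,v)]$, and {\sl cospectral} refers to this spectrum. The
{\sl transmission} of $u$ is $\sum_v\partial(u,v)$, and $\G$ is
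{\sl transmission regular} if all transmissions are equal. A nonempty set of
vertices is {\sl isometric} if any two of its vertices are joined by a geodesic
of $\G$ that lies inside the set.

We write $\cart$ for the Cartesian product, and powers of graphs refer to this
product. The {\sl Hamming graph} $H(d,q)$ is $K_q^d$, and $Q_h=H(h,2)$. The
{\sl halved cube} $\frac12Q_h$ consists of the binary words of length $h$ and
even weight, adjacent if they differ in two coordinates. If words are written
as $\pm1$-vectors, then
\begin{equation}\label{cube}
\partial(u,v)=(h-\langle u,v\rangle)/\kappa,
\end{equation}
where $\kappa=2$ for $Q_h$ and $\kappa=4$ for $\frac12Q_h$. The {\sl cocktail
party graph} $\CP(q)$, for $q\geq2$, has vertices $\pm e_1,\dots,\pm e_q$, with
$\partial(u,v)=1-\langle u,v\rangle$. The {\sl Johnson graph} $J(N,k)$ consists
of the $k$-subsets of an $N$-set, with $\partial(u,v)=k-|u\cap v|$. A set of
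words is an {\sl orthogonal array} (always of strength two) if in any two
coordinates all pairs of symbols occur equally often.

The following facts are standard.

\begin{lem}\label{basic}\ \\
{\rm (i)} The largest eigenvalue of $D$ is positive and simple, and $D$ has
trace zero.\\
{\rm (ii)} Distances in a Cartesian product are sums of distances in the
factors. In particular, a product of isometric sets is isometric.\\
{\rm (iii)} A set $C$ is isometric if, for any two of its vertices at distance
at least two, one of them has a neighbor in $C$ that is closer to the other.\\
{\rm (iv)} A set of binary words that is closed under changing a $1$ into a $0$
is isometric in $Q_\ell$.\\
{\rm (v)} For $\ell\geq2$, the $2\ell$ words $0^i1^{\ell-i}$ and
$1^i0^{\ell-i}$ form an isometric cycle $Z_\ell$ in $Q_\ell$, which is closed
under complementing words.
\end{lem}

\section{Three distinct eigenvalues}

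We begin with the counterpart for the distance matrix of the characterization
in \cite{vDO}. The argument is the usual one. For real $q>0$, let
$$\Sp(n,q,m)=\{[mn/q]^1,\ [0]^{n-m-1},\ [-n/q]^m\},$$
where exponents are multiplicities. We use $\E$ and $\Cov$ for expectation and
covariance with respect to a uniformly chosen vertex $z$.

\begin{thm}\label{main}
A connected graph on $n$ vertices has spectrum $\Sp(n,q,m)$ for some $m$ if and
only if there are real numbers $a_u$ such that
\begin{equation}\label{rankone}
\E\,[\partial(u,z)\partial(v,z)]+\tfrac1q\,\partial(u,v)=a_ua_v
\end{equation}
for all vertices $u,v$. In that case, $m(m+1)=q^2\,\E\,[a_z^2]$.
\end{thm}

\begin{proof}
Let $s=n/q$ and let $\theta$ be the largest eigenvalue of $D$. Equation
(\ref{rankone}) says that $D(D+sI)=naa^\top$. Because $\theta$ is simple and
$\theta(\theta+s)>0$, such a vector $a$ exists precisely if all other
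eigenvalues are $0$ or $-s$. If $-s$ has multiplicity $m$, then $\theta=ms$
because $D$ has trace zero. Taking traces in the matrix equation now gives
$m(m+1)s^2=n^2\,\E\,[a_z^2]$.
\end{proof}

Condition (\ref{rankone}) involves only second moments of distances, so it can
be inherited by subgraphs. Let $H$ be a connected graph. We call a nonempty set
$C$ of vertices a {\sl $(q,m)$-design} in $H$ if, for $z$ chosen uniformly from
$C$,
$$\E\,\partial(u,z)=\frac mq\qquad\text{and}\qquad
\Cov(\partial(u,z),\partial(v,z))=\frac1q\Big(\frac mq-\partial(u,v)\Big)$$
for all vertices $u,v$ of $H$.

\begin{cor}\label{design}
An isometric $(q,m)$-design with $n$ vertices induces a transmission regular
graph with spectrum $\Sp(n,q,m)$.
\end{cor}

\begin{proof}
The left-hand side of (\ref{rankone}) equals $m(m+1)/q^2$ for all $u,v$, and
every transmission equals $mn/q$.
\end{proof}

\begin{lem}\label{examples}\ \\
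{\rm (i)} The vertex set of $K_q$ is a $(q,q-1)$-design, and that of $\CP(q)$
is a $(q,q)$-design.\\
{\rm (ii)} The vertex set of $J(N,k)$ is a $(q,N-1)$-design, where
$q=\frac{N(N-1)}{k(N-k)}$.\\
{\rm (iii)} An orthogonal array in $\frac12Q_m$ is a $(4,m)$-design.\\
{\rm (iv)} Let $z$ be chosen uniformly from a set $C$ in
$H_1\cart\cdots\cart H_r$. Suppose that each $z_i$ is uniformly distributed on
a $(q,m_i)$-design in $H_i$, and that $\partial(u_i,z_i)$ and
$\partial(v_l,z_l)$ are uncorrelated for all $u,v$ and $i\neq l$. Then $C$ is a
$(q,\sum m_i)$-design.
\end{lem}

\begin{proof}
In $K_q$, the mean is $1-1/q$ and the covariance is $\delta_{uv}/q-1/q^2$. In
$\CP(q)$, they are $1$ and $\langle u,v\rangle/q$. In $J(N,k)$, the indicators
of $i\in z$ and $l\in z$ have covariance $(\delta_{il}-1/N)/q$, so we obtain
$k(N-k)/N$ and $(|u\cap v|-k^2/N)/q$. In (iii), we obtain $m/4$ and
$\langle u,v\rangle/16$ from (\ref{cube}). In each case these are the required
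values. In (iv), both means and covariances add up.
\end{proof}

By (iv), a product of designs with the same $q$ is a design, and an orthogonal
array in $H(M,q)$ is a $(q,M(q-1))$-design. In particular, we recover the known
fact that $H(d,q)$ has spectrum $\Sp(q^d,q,d(q-1))$.

To obtain solutions of (\ref{rankone}) in which $a$ is not constant, we attach
designs of different sizes to the vertices of a small graph. Their sizes then
act as weights.

\begin{prop}\label{weights}
Let $B$ be an isometric subgraph of $Q_h$ or $\frac12Q_h$, with its vertices
written as $\pm1$-vectors, let $\kappa$ be as in {\rm (\ref{cube})}, and let
$q>\kappa$. For each vertex $c$ of $B$, let $F_c$ be an isometric
$(q,m_0)$-design in a fixed graph $H$. Put
$$n=\sum_c|F_c|,\qquad w_c=\frac{|F_c|}n,\qquad \nu=1-\frac\kappa q,\qquad
R=\frac h\kappa+\frac{m_0}q .$$
Suppose that, for some $\mu$, the following holds.\\
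{\rm (i)} The sets $F_c$ are totally ordered by inclusion, and
$\{c: F_c\supseteq F_b\}$ is isometric in $B$ for every $b$,\\
{\rm (ii)} $\sum_c w_cc_i=\mu$ for all $i$, and $\sum_c w_cc_ic_l=\nu$ for all
$i\neq l$,\\
{\rm (iii)} $\mu^2=\nu\,(1+\frac1{qR})$.\\
Then the subgraph $\G$ of $B\cart H$ induced on $\{(c,x):x\in F_c\}$ has
spectrum $\Sp(n,q,m_0+h)$. The transmission of $(c,x)$ is $n(R-\mu t_c)$, where
$t_c=\frac1\kappa\sum_ic_i$.
\end{prop}

\begin{proof}
Let $u=(b,y)$ and $v=(b',y')$ be vertices of $\G$, with
$F_b\subseteq F_{b'}$, say. By (i), we can move from $u$ to $(b',y)$ along a
geodesic inside $\G$, and from there to $v$ along a geodesic inside $F_{b'}$.
So $\G$ is isometric in $B\cart H$.

Let $z=(c,x)$ be a uniformly chosen vertex of $\G$. Then $c$ has distribution
$w$, and given $c$, the vertex $x$ is uniform on the design $F_c$. Hence the
conditional mean of $\partial(u,z)$ is $R-\langle b,c\rangle/\kappa$, which
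gives the transmissions. The conditional covariance of $\partial(u,z)$ and
$\partial(v,z)$ is $(m_0/q-\partial(y,y'))/q$. The left-hand side of
(\ref{rankone}) is therefore
$$\sum_cw_c\Big(R-\frac{\langle b,c\rangle}\kappa\Big)
\Big(R-\frac{\langle b',c\rangle}\kappa\Big)
+\frac1q\Big(R-\frac{\langle b,b'\rangle}\kappa\Big).$$
By (ii), $\sum_cw_c\langle b,c\rangle\langle b',c\rangle/\kappa^2
=\langle b,b'\rangle/(\kappa q)+\nu t_bt_{b'}$. So this expression equals
$$R^2+\frac Rq-R\mu(t_b+t_{b'})+\nu t_bt_{b'}
=\nu\Big(\frac{R\mu}\nu-t_b\Big)\Big(\frac{R\mu}\nu-t_{b'}\Big),$$
where we used (iii). Thus (\ref{rankone}) holds.

It remains to find $m$. Let $\eta=h/\kappa$. Then $\E\,t_c=\mu\eta$ and
$\E\,t_c^2=\eta/q+\nu\eta^2$, while $R\mu^2=\nu(R+1/q)$. This gives
$$\E\,[a_z^2]=(R-\nu\eta)^2+\tfrac1q(R-\nu\eta).$$
Since $R-\nu\eta=(m_0+h)/q$, Theorem \ref{main} shows that $m=m_0+h$.
\end{proof}

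\section{Isometric orthogonal arrays}

We need sets that are designs and isometric at the same time. By a
{\sl splitting} of a graph we mean a partition of its vertex set into two
isometric halves of equal size, labeled $0$ and $1$. Given splittings of
$H_1,\dots,H_\ell$ and a set $P$ of binary words of length $\ell$, let $C(P)$
be the set of vertices of $H_1\cart\cdots\cart H_\ell$ whose word of labels is
in $P$. This set contains a fraction $|P|/2^\ell$ of all vertices.

\begin{lem}\label{compose}
If $P$ is isometric in $Q_\ell$, then $C(P)$ is isometric.
\end{lem}

\begin{proof}
Let $u,v\in C(P)$. If $u_i$ and $v_i$ have the same label, join them by a
geodesic inside their half. If not, join them by a geodesic along which the
label changes exactly once. Such a geodesic exists: on an arbitrary geodesic,
take the last vertex with the label of $u_i$, and replace the part up to this
vertex by a geodesic inside its half.

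Now first make, in all coordinates, the steps that are not preceded by a change
of label and do not change it. Next make the steps that change a label, in the
order given by a geodesic in $P$ between the label words of $u$ and $v$. Then
make the remaining steps. This is a geodesic from $u$ to $v$ inside $C(P)$.
\end{proof}

The next proof iterates a Boolean function of four variables that Ambainis
\cite{Am} used, also by iteration, in the theory of query complexity.

\begin{lem}\label{chain}
Let $q$ be even and $M\geq16\ell$. Then $H(M,q)$ contains isometric orthogonal
arrays $A_1\subset A_2\subset\cdots\subset A_{2^\ell}$ with
$|A_t|=tq^M/2^\ell$.
\end{lem}

\begin{proof}
The cycle $Z_4$ consists of the words with at most one change between
consecutive entries. Adding $0101$ maps it onto the set $Z_4'$ of the other
eight words. So $Z_4$ and $Z_4'$ are both isometric and closed under
complementing words. In particular, each bit is uniformly distributed on each
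of them.

Start with any partition of $K_q$ into two halves. By Lemma \ref{compose},
$C(Z_4)$ and $C(Z_4')$ form a splitting of $H(4,q)$, and each coordinate is
uniformly distributed on both halves. Applying the same step to this splitting
gives a splitting of $H(16,q)=H(4,q)^4$.

Consider a uniformly chosen word from one half of the latter. Given the four
labels, its four blocks are independent and each coordinate is uniform. So two
coordinates in different blocks are uniform and independent. Moreover, each
label is uniform, so each block is uniform on $H(4,q)$. Thus both halves are
orthogonal arrays.

Finally, list the binary words of length $\ell$ in order of nondecreasing
weight, and let $P_t$ consist of the first $t$. By Lemmas \ref{basic}(iv) and
\ref{compose}, $C(P_t)$ is isometric in $H(16,q)^\ell$. It is a disjoint union
of products of orthogonal arrays, and hence an orthogonal array. Let $A_t$ be
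its product with the vertex set of $H(M-16\ell,q)$.
\end{proof}

\section{Hamming graphs}

Cocktail party graphs and halved cubes are the standard factors in the theory
of $\ell_1$-embeddable graphs; see Shpectorov \cite{Sh}. Together with the
Hamming and Johnson graphs, they also occur in the classification by Koolen and
Shpectorov \cite{KS} of distance-regular graphs with one positive distance
eigenvalue. We now use them to imitate Hamming graphs.

\subsection{Cocktail party graphs}

The products $\CP(q)^{q-1}$ and $K_q^q$ are both $(q,q(q-1))$-designs, but for
$q\geq3$ the first is larger. If $q$ is even, we can remove the surplus after
adding one more factor.

\begin{thm}\label{hamming}
Let $q\geq4$ be even and $d>q$. Then $H(d,q)$ is cospectral with a graph that
is not regular, and hence not distance-regular.
\end{thm}

\begin{proof}
Split $K_q$ into two halves, and split $\CP(q)$ into two halves that each
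consist of $q/2$ pairs $\pm e_i$. The latter are isometric because $q/2\geq2$.
Consider $C=C(Z_q)$ in $\CP(q)^{q-1}\cart K_q$. This set is isometric by Lemma
\ref{compose}, and
$$|C|=(2q)^{q-1}\cdot q\cdot\frac{2q}{2^q}=q^{q+1}.$$
Because $Z_q$ is closed under complementing words, each coordinate of a uniform
$z\in C$ is uniform on its factor. Of any two coordinates, at least one, say
the $i$-th, belongs to a cocktail party graph. Replacing $z_i$ by $-z_i$
preserves $C$ and changes the sign of $\partial(u_i,z_i)-1$. So this distance
is uncorrelated with every function of the other coordinates. By Lemma
\ref{examples}, $C$ is a $(q,m)$-design with $m=(q-1)q+(q-1)=(q+1)(q-1)$.

The product of $C$ and $H(d-q-1,q)$ is therefore an isometric
$(q,d(q-1))$-design with $q^d$ vertices. By Corollary \ref{design}, it has the
spectrum of $H(d,q)$.

Every vertex of $C$ has the same number of neighbors with its own label word.
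In addition, each of the two edges of $Z_q$ at this word gives $q/2$ neighbors
if it changes the last label, and $q$ neighbors otherwise. The cycle has only
two edges of the first kind, so four of its $2q\geq8$ vertices lie on such an
edge and the others do not. Thus the graph is not regular.
\end{proof}

The smallest case with $q\neq4$ is $H(7,6)$.

\subsection{Weighted cones}

The graphs just constructed are transmission regular. To lose this property
too, we apply Proposition \ref{weights} to the cone over the triangular graph
$J(q,2)$.

\begin{thm}\label{cone}
Let $q=2^i+2$ with $i\geq4$, and let $d=q(q-3)(q-4)/4$. Then $H(d,q)$ is
cospectral with a graph that is not transmission regular.
\end{thm}

\begin{proof}
Let $B$ consist of the $\pm1$-vectors of length $q$ with zero or two entries
$-1$. It is isometric in $\frac12Q_q$, so $h=q$ and $\kappa=4$. We call the
all-ones vector the apex. Let $M=d-q$ and $\ell=i+q-2$. Since $q\geq18$, we have
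$M\geq32q\geq16\ell$ and $q^2(q-3)/2\leq2^\ell$. So we can take the arrays
$A_t$ of Lemma \ref{chain} and put
$$F_c=\CP(q)^{q-2}\times A_t,\qquad\text{where }
t=\begin{cases}q^2(q-3)/2&\text{if $c$ is the apex,}\\
q&\text{otherwise.}\end{cases}$$
These are isometric $(q,m_0)$-designs with
$m_0=q(q-2)+M(q-1)=d(q-1)-q$. Condition (i) of Proposition \ref{weights} holds,
because the sets in question are $B$ and the apex by itself.

If $c$ is not the apex, then $|F_c|=(2q)^{q-2}q^{M+1}/2^\ell=q^d/(q(q-2))$. The
set at the apex is $q(q-3)/2$ times as large. Since
$\binom q2+q(q-3)/2=q(q-2)$, we find that $n=q^d$, and that every vertex except
the apex has weight $1/(q(q-2))$.

There are $q-1$ vertices with entry $-1$ in a given coordinate, and $2(q-2)$
vertices with different entries in two given coordinates. So (ii) holds, with
$$\mu=1-\frac{2(q-1)}{q(q-2)}=\frac{(q-2)^2-2}{q(q-2)},\qquad \nu=1-\frac4q .$$
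Furthermore, $qR=q^2/4+d(q-1)-q=q(q-4)(q-2)^2/4$. Using
$q(q-4)=(q-2)^2-4$, we obtain $qR+1=((q-2)^2-2)^2/4$, and hence
$$\nu\Big(1+\frac1{qR}\Big)
=\frac{q-4}q\cdot\frac{((q-2)^2-2)^2}{q(q-4)(q-2)^2}=\mu^2 .$$
This is (iii). The resulting graph has spectrum $\Sp(q^d,q,d(q-1))$, which is
that of $H(d,q)$. Because $\mu\neq0$, the vertices over the apex have a
different transmission than the others.
\end{proof}

\begin{cor}
Neither distance-regularity nor transmission regularity is determined by the
distance spectrum.
\end{cor}

\section{Johnson graphs}

If $N$ is a square and $k=(N-\sqrt N)/2$, then $J(N,k)$ has spectrum
$\Sp(\binom Nk,4,N-1)$ by Lemma \ref{examples}(ii). So we look for an isometric
orthogonal array in $\frac12Q_{N-1}$ with exactly $\binom Nk$ words. We take
one that is slightly too large, and puncture it with Hadamard matrices.

\begin{thm}\label{johnson}
Let $N=4^i$ and $k=(4^i-2^i)/2$. If $i$ is sufficiently large, then $J(N,k)$ is
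not determined by its distance spectrum.
\end{thm}

\begin{proof}
Write $N-1=m=3M$ and $n=\binom Nk$. The highest power of two dividing $n$ is
$2^{2i}/2^{i-1}$, so $16$ divides $n$. By Stirling's formula, $n$ has order of
magnitude $8^M/\sqrt M$.

Divide the coordinates of $\frac12Q_m$ into $M$ triples, and let $\pi(x)$ be
the binary word that records the parities of $x$ on the triples. For each even
word $p$ of length $M$, the {\sl cell} $\pi^{-1}(p)$ is an orthogonal array
with $4^M$ words. List the even words of length $M$ in order of nondecreasing
weight, let $P$ consist of the first $t=\lceil n/4^M\rceil+1$, and let
$C=\pi^{-1}(P)$. This is possible because $t$ has order of magnitude
$2^M/\sqrt M$. For the same reason, $P$ contains all even words of weight at
most $M/4+4$.

The orthogonal array $C$ is isometric. Indeed, let $u,v\in C$ be at distance at
least two. If they differ in two coordinates of one triple, change these in
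$u$. Otherwise $\pi(u)$ and $\pi(v)$ differ in at least four positions, so one
of them, say $\pi(u)$, has two ones where the other has zeros. Changing the two
corresponding coordinates of $u$ lowers the weight of $\pi(u)$. In both cases
we stay in $C$, and Lemma \ref{basic}(iii) applies.

We have to remove $|C|-n$ words. This number is a multiple of $16$ that lies
between $4^M$ and $2\cdot4^M$. Consider a normalized Hadamard matrix of order
$g$, where $M<g\leq2M-4$, and choose $M$ of its nonconstant columns
$c_1,\dots,c_M$. Any two rows differ in at least $g/2-(g-1-M)\geq3$ of these
columns. The $3M$ vectors $c_l\otimes\mathbf 1$, $\mathbf 1\otimes c_l$, and
$c_l\otimes c_l$ have sum zero each and are mutually orthogonal. In binary
notation, they are thus the columns of an orthogonal array $G_g$ with $g^2$
words in the cell $\pi^{-1}(0)$. These words have mutual distance at least
three in $\frac12Q_m$.

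We use the orders $g_1=N/2$ and $g_2=r+1$, where $r\equiv3\pmod 8$ is a prime
with $M\leq r\leq2M-5$. Such a prime exists for large $M$ by the prime number
theorem for arithmetic progressions, and Paley \cite{P} constructed a Hadamard
matrix of order $r+1$ for every prime $r\equiv3\pmod4$. Because
$\gcd(g_1^2,g_2^2)=16$ and $4^M\geq g_1^2g_2^2$, we can write
$|C|-n=n_1g_1^2+n_2g_2^2$ with nonnegative integers $n_1,n_2$.

Call a word $x$ {\sl deep} if $\pi(x)$ has weight at most $M/4$. All words
within distance two of a deep word are in $C$, and there are at least
$2^{M/4-2}\,4^M$ deep words. We now choose, one at a time, $n_1$ translates
$x+G_{g_1}$ and $n_2$ translates $x+G_{g_2}$, with $x$ deep, such that each is
at distance at least three from the earlier ones. This is possible for large
$M$, because at each step at most $2\cdot4^M\cdot(2M)^2\cdot m^4$ choices of
$x$ are excluded. Let $X$ be the union of the translates. It consists of deep
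words at mutual distance at least three, and $C\setminus X$ is an orthogonal
array with $n$ words.

To see that $C\setminus X$ is isometric, let $u,v\in C\setminus X$ be at
distance at least two. Then $u$ has a neighbor $u'\in C$ that is closer to $v$.
If $u'\in X$, then all other neighbors of $u$ in $\frac12Q_m$ are in
$C\setminus X$, and at least five of them are closer to $v$. So Lemma
\ref{basic}(iii) applies again.

By Lemma \ref{examples}(iii) and Corollary \ref{design}, the graph on
$C\setminus X$ is cospectral with $J(N,k)$. A neighbor of a word in $X$ has
valency $\binom m2-1$ in this graph, whereas $J(N,k)$ has valency $m(m+1)/4$.
So the two graphs are not isomorphic.
\end{proof}

\section{Many transmissions}

De Caen asked whether a connected graph with three adjacency eigenvalues has at
most three valencies; see \cite{DKX}. For the distance matrix, transmissions
play the role of valencies. The examples of O \cite{O} and those of Theorem
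\ref{cone} have two transmissions, but there is no bound in general.

\begin{thm}\label{many}
For every $h\geq1$, there are infinitely many pairs of cospectral graphs with
three distinct distance eigenvalues, the middle one being zero, such that one
graph is transmission regular and the other has exactly $h+1$ distinct
transmissions.
\end{thm}

\begin{proof}
For $m\geq 8$, write $m=4b+3M$ with $b\in\{0,1,2\}$, and let
$H_m=\CP(4)^b\cart H(M,4)$. This graph has $|H_m|=2^{(2m+b)/3}$ vertices. By
Lemma \ref{chain}, for each $\ell\leq M/16$ it contains a chain of isometric
$(4,m)$-designs of sizes $t|H_m|/2^\ell$, for $t=1,\dots,2^\ell$.

The Pell equation $y^2+1=2x^2$ has infinitely many solutions in positive
integers. Take one in which $y$ is large compared to $h$. Let $\mu=x/y$, and
for $c\in\{\pm1\}^h$ let
$$w_c=2^{-h}\Big(\prod_i(1+\mu c_i)-\frac1{2y^2}\sum_{i<l}c_ic_l\Big).$$
Then $\sum w_c=1$, $\sum w_cc_i=\mu$, and
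$\sum w_cc_ic_l=\mu^2-1/(2y^2)=1/2$ for $i\neq l$. The number $w_c$ depends
only on the number of entries $1$ in $c$. Since $\mu\to1/\sqrt2$ as
$y\to\infty$, it is positive and strictly increasing in this number.

Let $L=2^{h+1}y^{h+2}$, so that each $Lw_c$ is an integer. Let
$\ell=\lceil\log_2L\rceil$ and $m_0=y^2-2h$. Because $\ell=O(\log y)$, the
above chain exists in $H_{m_0}$, and we let $F_c$ be its member with $t=Lw_c$.
We apply Proposition \ref{weights} with $B=Q_h$ and $q=4$, so that $\nu=1/2$
and $qR=y^2$. The sets in condition (i) are Hamming balls, which are isometric
by Lemma \ref{basic}(iv). We have just checked (ii), and (iii) is the Pell
equation. We obtain a graph with exactly $h+1$ transmissions and spectrum
$\Sp(n,4,m_0+h)$, where $n=L|H_{m_0}|/2^\ell$. As $n>m_0+h+1$, it has three
distinct eigenvalues.

Finally, $|H_{m_0+h}|=2^e|H_{m_0}|$ for an integer $e$ with $0\leq e\leq h+1$.
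Consider the chain in $H_{m_0+h}$ with $\ell+e$ in place of $\ell$. Its member
with $t=L$ is an isometric $(4,m_0+h)$-design with $n$ vertices. By Corollary
\ref{design}, it induces a transmission regular graph with the same spectrum.
\end{proof}

\section{Concluding remarks}

We have answered the question on Hamming graphs in the negative, but we have
not determined all pairs $(d,q)$ for which $H(d,q)$ has a cospectral mate. Our
constructions give nothing for odd $q$, or for $d\leq q$. For odd $q$, the
graph $\CP(q)$ is of no use as a factor, because a uniformly distributed
coordinate in it forces the number of vertices to be even. It would be
interesting to know whether $H(d,3)$ is determined by its distance spectrum for
all $d$.

The graphs in Theorems \ref{cone} and \ref{many} are very large, and we made no
attempt to keep them small. We do not know the smallest order of a cospectral
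pair in which exactly one graph is transmission regular.

\end{document}
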